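\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }
\newcounter{step}[theorem]
\renewcommand{\thestep}{\thetheorem.\arabic{step}}
\newcommand{\step}{\par\smallskip\noindent\refstepcounter{step}\thestep.\ }

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\title[A short proof of Orlov's theorem]{Functors between derived categories:\\ a short proof of Orlov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

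\begin{document}

\begin{abstract}
By a theorem of Orlov, a fully faithful exact functor between the derived categories of two smooth projective varieties comes from a unique object on their product. We give a short self-contained proof over an arbitrary field. It uses no adjoint of the functor, no enhancement, and neither uniqueness nor functoriality of convolutions.
\end{abstract}

\maketitle

\section*{Introduction}

For a smooth projective variety $X$, write $D^b(X)$ for the bounded derived category of its coherent sheaves. An object $E\in D^b(M\times X)$, called a kernel, gives an exact functor $\Phi_E\colon D^b(M)\to D^b(X)$. Not every exact functor arises in this way \cite{RVN}.

In \cite[Theorem 2.2]{Or}, Orlov proved that a fully faithful exact functor $F$ with an adjoint has a kernel, unique up to isomorphism. His proof has two halves. The first constructs $E$ and compares $\Phi_E$ with $F$ on the powers of an ample line bundle. It passes through $\mathbb P^N$, and it relies on Koszul properties of Veronese algebras and on the uniqueness and functoriality of convolutions. The second half \cite[Proposition 2.16]{Or} carries the comparison to all sheaves, then to their Ext groups, and then to complexes, where naturality needs a further induction.

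Kawamata \cite{Ka} and Canonaco and Stellari \cite{CS} generalized the theorem and shortened the first half. In \cite{CS}, and also in Ballard's paper \cite{Ba}, any resolution of the diagonal by box products can be used. Lunts and Orlov \cite{LO} obtain the kernel from a dg lift and To\"en's theorem \cite{To}. Olander \cite{Ol} and the Stacks Project \cite{St} treat smooth proper varieties by means of skyscraper sheaves and Gabriel's theorem. All these proofs end with Orlov's second half or an adaptation of it.

Our purpose is to simplify both halves. The result is Theorem \ref{main} in \S2, which is Orlov's statement without the hypothesis on adjoints. (That hypothesis always holds by \cite{BV}, but we do not use this.) We make two changes, which we have not seen elsewhere.

First, the objects to be computed lie in the image of $F$ by construction. We move them back to $D^b(M)$ and read off their cohomology sheaves from long exact sequences (Lemma \ref{rho}). So we never compare two convolutions, and the two short lemmas of \S1 contain all that we need about them.

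Second, we extend the isomorphism $F\cong\Phi_E$ directly from the acyclic vector bundles on which it first appears (Proposition \ref{ext}). Its value on a complex of bundles is the unique morphism compatible with \emph{all} morphisms from shorter complexes, and naturality follows from this description in one line. The separate steps for negative twists, for coherent sheaves and for Ext groups disappear. Nor do we have to prove that $\Phi_E$ is fully faithful.

The remaining ideas are not ours. It was Orlov who applied $F$ to one factor of a resolution of the diagonal, cut the kernel out of a convolution, and used a vanishing Hom group to make a morphism of cones unique. The resolution and the class of acyclic bundles are taken from \cite[\S\S4.1--4.2]{CS}, which follows \cite{Ka}. The boundedness argument in Lemma \ref{bound} comes from \cite[Tag 0FZ8]{St} and goes back to \cite{BV}. No result of these works is used below. We assume only textbook facts: Serre's theorems on ample sheaves, the projection, base change and K\"unneth formulas, and the finite homological dimension of a smooth variety.

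\section{Preliminaries}

\para We work over a field $k$, and all categories and functors are $k$-linear. Varieties are integral, sheaves are coherent, and a bundle is a locally free sheaf. The functors $f_*$, $f^*$, $\ot$ are derived. For an exact functor $F$ we identify $F(K[1])$ with $F(K)[1]$. If $F$ is fully faithful, its essential image is a triangulated subcategory, on which $F$ has an exact inverse $F^{-1}$.

The cohomology sheaves of $K$ are denoted by $\cH^j(K)$. The symbols $D^{\ge b}$, $D^{<b}$, $D^{[b,c]}$ indicate the degrees in which they may be nonzero. The \emph{fibre} of a morphism is its cone shifted by $[-1]$. A morphism $K\to K'$ with target in $D^{\ge b}$ and fibre in $D^{<b}$ induces an isomorphism $\tau_{\ge b}K\to K'$.

\para Let $T_n\xrightarrow{\partial_n}\cdots\xrightarrow{\partial_1}T_0$ be morphisms in a triangulated category with $\partial_i\partial_{i+1}=0$, and put $\partial_{n+1}=0$. A \emph{Postnikov system} for this complex consists of $Y_n=T_n$, $g_n=\mathrm{id}$, and distinguished triangles
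\[
Y_{i+1}\xrightarrow{f_i}T_i\xrightarrow{g_i}Y_i\longrightarrow Y_{i+1}[1],
\qquad f_i\,g_{i+1}=\partial_{i+1}\qquad(0\le i<n).
\]
The object $Y_0$ is called a \emph{convolution}. Exact functors preserve Postnikov systems.

\begin{lemma}\label{conv}
Call an object $W$ nonnegative if $\Hom(T_i[s],W)=0$ for all $i$ and all $s>0$. If every $T_i$ is nonnegative, there is a Postnikov system with the following property for each $i$: any morphism $h\colon T_i\to W$ with $W$ nonnegative and $h\partial_{i+1}=0$ factors uniquely through $g_i$.
\end{lemma}

\begin{proof}
The property is trivial for $i=n$. Suppose it holds for $i+1$. Applied to $\partial_{i+1}$ it gives $f_i$, and we take for $Y_i$ a cone of $f_i$. If $h\partial_{i+1}=0$, then $hf_ig_{i+1}=0$, so $hf_i=0$ by uniqueness. Hence $h$ factors through $g_i$. The factorization is unique, because $Y_{i+1}[1]$ is an iterated extension of objects $T_j[s]$ with $s>0$, and so $\Hom(Y_{i+1}[1],W)=0$.
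\end{proof}

\begin{lemma}\label{coh}
Let $C_n\xrightarrow{\partial_n}\cdots\xrightarrow{\partial_1}C_0\xrightarrow{e}V\to0$ be an exact sequence of sheaves on a variety $M$, with $n\ge1$. Let $(N_i,f_i,g_i)$ be any Postnikov system for $C_\bullet$ in $D^b(M)$. Then a morphism from $N_0$ to a sheaf is determined by its composite with $g_0$. There is a morphism $N_0\to V$ for which this composite is $e$, and its fibre is $Z[n]$ for some sheaf $Z$.
\end{lemma}

\begin{proof}
We claim that $N_i$ has cohomology only in degrees $0$ and $i-n$, and that $g_i$ induces $\coker\partial_{i+1}\cong\cH^0(N_i)$. This is clear for $i=n$. Assume it for $i+1$. By the long exact sequence, $\cH^{-1}(N_i)$ and $\cH^0(N_i)$ are the kernel and cokernel of the map $\coker\partial_{i+2}\to C_i$ induced by $\partial_{i+1}$, and $\cH^j(N_i)\cong\cH^{j+1}(N_{i+1})$ for all other $j$. By exactness the kernel vanishes unless $i+1=n$. This proves the claim.

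Since $N_0\in D^{\le0}$, morphisms from $N_0$ to a sheaf are the same as morphisms from $\cH^0(N_0)\cong V$. The lemma follows, with $Z=\cH^{-n}(N_0)$.
\end{proof}

\section{Kernels of fully faithful functors}

\para\label{facts} From now on $M$ and $X$ are smooth projective varieties, $d=\dim M$, and $\cO(1)$ is a very ample line bundle on $M$. With $p$ and $\pi$ the projections from $M\times X$ to $M$ and $X$, set
\[
\Phi_E(K)=\pi_*(E\ot p^*K),\qquad E\in D^b(M\times X),\quad K\in D^b(M).
\]
This is exact in both $E$ and $K$. We use three standard facts, in which $A$ is a bundle on $M$ and $T\in D^b(X)$.

\smallskip
(a) \emph{There are isomorphisms, natural in all arguments,}
\[
\Phi_{A\bt T}(K)\cong R\Gamma(M,A\ot K)\ot_kT,\qquad
\Hom(A\bt T,E)\cong\Hom(T,\Phi_E(A^\vee)).
\]

(b) \emph{If $E\in D^{[b,c]}$, then $\Phi_E(A)\in D^{[b,c+d]}$.}

(c) \emph{If $\cH^j(\Phi_E(\cO(m)))=0$ for all $m\gg0$, then $\cH^j(E)=0$.}

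\smallskip\noindent
Here (a) follows from the projection formula, flat base change and the adjunction between $\pi^*$ and $\pi_*$. Fact (b) holds because the fibres of $\pi$ have dimension $d$. For (c), take $m\gg0$. Then all the sheaves $\cH^i(E)\ot p^*\cO(m)$ are $\pi_*$-acyclic and generated by their direct images \cite[III.8.8]{Ha}. So $\cH^j(\Phi_E(\cO(m)))$ is the direct image of $\cH^j(E)\ot p^*\cO(m)$, and it vanishes only if $\cH^j(E)$ does.

\begin{theorem}[Orlov]\label{main}
For every fully faithful exact functor $F\colon D^b(M)\to D^b(X)$ there are an object $E\in D^b(M\times X)$ and an isomorphism of exact functors $F\cong\Phi_E$. Any $E'\in D^b(M\times X)$ with $\Phi_{E'}\cong F$ is isomorphic to $E$.
\end{theorem}

\para Fix such a functor $F$. Every sheaf on $M\times M$ is a quotient of some $\cO(-m)\bt\cO(-m)^{\oplus r}$. So we can choose a resolution
\[
\cdots\longrightarrow A_1\bt B_1\xrightarrow{\ \delta_1\ }A_0\bt B_0\xrightarrow{\ \varepsilon\ }\cO_\Delta\longrightarrow0,
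\]
where $A_i$, $B_i$ are bundles on $M$, $A_0=B_0=\cO$, and $\varepsilon$ is the restriction to the diagonal. Let $R_q$ be the complex formed by the terms $A_i\bt B_i$ with $i\le q$. There is a distinguished triangle
\begin{equation}\label{trunc}
Z_q[q]\longrightarrow R_q\longrightarrow\cO_\Delta\longrightarrow Z_q[q+1],
\end{equation}
in which $Z_q$ is a sheaf.

\begin{lemma}\label{bound}
There is an integer $a\ge0$ such that $F(S)\in D^{[-a,a]}$ for all sheaves $S$ on $M$.
\end{lemma}

\begin{proof}
For $q=2d$ the triangle \eqref{trunc} splits, since $\Ext^{2d+1}$ vanishes for sheaves on $M\times M$. So $S=\Phi_{\cO_\Delta}(S)$ is a direct summand of $\Phi_{R_{2d}}(S)$. By \ref{facts}(a), the latter is an iterated extension of copies of the objects $B_i[i-j]$ with $0\le i\le2d$ and $0\le j\le d$. It suffices to choose $a$ so that $F$ takes these finitely many objects into $D^{[-a,a]}$.
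\end{proof}

\para\label{cons} We now define the kernel. Put $n=2a+d+1$ and
\[
T_i=A_i\bt F(B_i)\in D^b(M\times X),\qquad 0\le i\le n.
\]
By the K\"unneth formula, $\delta_i$ is an element $\sum\alpha\ot\beta$ of $\Hom(A_i,A_{i-1})\ot_k\Hom(B_i,B_{i-1})$. Set $\partial_i=\sum\alpha\bt F(\beta)\colon T_i\to T_{i-1}$. This rule respects composition, so $T_\bullet$ is a complex. For $s>0$, fact \ref{facts}(a) and full faithfulness give
\[
\Hom(T_i[s],T_j)\cong\bigoplus_{q\ge0}H^q(M,A_j\ot A_i^\vee)\ot_k\Hom(B_i[s+q],B_j)=0 .
\]
Thus Lemma \ref{conv} provides a Postnikov system $(Y_i,f_i,g_i)$. We write $Y=Y_0$, $g=g_0$, and define
\[
E=\tau_{\ge-a}Y .
\]

Put $A=A_0\oplus\dots\oplus A_{n+d}$. Let $\cV\subset D^b(M)$ be the full subcategory of objects isomorphic to bundles $V$ with $H^j(M,A\ot V)=0$ for all $j>0$. It contains $\cO(m)$ for $m\gg0$. For $V\in\cV$ let $e_V\colon H^0(V)\ot\cO\to V$ be the evaluation map. Note that $\Phi_{T_0}(V)=H^0(V)\ot F(\cO)$ is the source of $F(e_V)$.

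\begin{lemma}\label{rho}
For $V\in\cV$ there is a unique morphism $\rho_V\colon\Phi_Y(V)\to F(V)$ such that $\rho_V\circ\Phi_g(V)=F(e_V)$. It is natural in $V$, and its fibre lies in $D^{<-a-d}$.
\end{lemma}

\begin{proof}
By the definition of $\cV$, the object $\Phi_{R_{n+d}}(V)$ is the complex of sheaves with terms $C_i=H^0(A_i\ot V)\ot B_i$. By \eqref{trunc} and \ref{facts}(b), the fibre of its map to $V$ lies in $D^{\le-n}$. Hence the sequence
\[
C_n\longrightarrow\cdots\longrightarrow C_0\xrightarrow{\ e_V\ }V\longrightarrow0
\]
is exact. Since $F$ is $k$-linear, \ref{facts}(a) identifies the complex $\Phi_{T_\bullet}(V)$ with $F(C_\bullet)$, naturally in $V$. The iterated cones $\Phi_{Y_i}(V)$ therefore lie in the essential image of $F$, and the objects $N_i=F^{-1}\Phi_{Y_i}(V)$ form a Postnikov system for $C_\bullet$.

Now Lemma \ref{coh} gives the existence and uniqueness of $\rho_V$. It also gives naturality: for $\varphi\colon V\to V'$ in $\cV$, the morphisms $F(\varphi)\rho_V$ and $\rho_{V'}\Phi_Y(\varphi)$ have the same composite with $\Phi_g(V)$, so they are equal. Finally, the fibre of $\rho_V$ is $F(Z)[n]$ for a sheaf $Z$. By Lemma \ref{bound} it lies in $D^{\le a-n}=D^{<-a-d}$.
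\end{proof}

\begin{lemma}\label{onV}
The restrictions of $F$ and $\Phi_E$ to $\cV$ are isomorphic.
\end{lemma}

\begin{proof}
Let $V\in\cV$. By Lemmas \ref{bound} and \ref{rho}, $\Phi_Y(V)$ has no cohomology in degrees $-a-d\le j<-a$. By \ref{facts}(c), neither has $Y$. So the fibre of $Y\to E$ lies in $D^{<-a-d}$. Using \ref{facts}(b), we see that both natural morphisms
\[
\Phi_E(V)\longleftarrow\Phi_Y(V)\xrightarrow{\ \rho_V\ }F(V)
\]
have target in $D^{\ge-a}$ and fibre in $D^{<-a}$. Each of them identifies its target with $\tau_{\ge-a}\Phi_Y(V)$.
\end{proof}

\para It remains to pass from $\cV$ to the whole category. For $l\ge0$, let $\cD_l\subset D^b(M)$ be the full subcategory of objects $K$ that are isomorphic to a complex of bundles $K^{-l}\to\dots\to K^0$ and satisfy $H^j(M,A\ot K)=0$ for all $j>0$. Then $\cD_0=\cV$, and $\cD_{l+1}$ contains $\cD_l$ and $\cD_l[1]$. Put $\cD=\bigcup_l\cD_l$. As $M$ is smooth and projective, every $K\in D^b(M)$ is isomorphic to a bounded complex of bundles. Hence $K[s]\in\cD$ for all $s\gg0$.

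\begin{lemma}\label{approx}
Suppose $d>0$ and $l\ge1$. Let $K,K'\in\cD_l$, and let $v\colon L'\to K$ be a morphism with $L'\in\cD_{l-1}$. Then there is a distinguished triangle
\begin{equation}\label{tri}
P[l-1]\longrightarrow L\xrightarrow{\ u\ }K\longrightarrow P[l],\qquad P\in\cV,\quad L\in\cD_{l-1},
\end{equation}
such that $v$ factors through $u$ and $\Hom(P[l],K')=0$.
\end{lemma}

\begin{proof}
Represent $K$, $K'$, $L'$ by complexes of bundles as in the definition, and take $m\gg0$. The bundle $(K^{-l})^\vee(m)$ is globally generated, so $K^{-l}$ is a subbundle of some $P=\cO(m)^{\oplus r}\in\cV$. The inclusion defines a morphism $K\to P[l]$, whose fibre is the complex
\[
L=\{K^{-l}\longrightarrow K^{-l+1}\oplus P\longrightarrow K^{-l+2}\longrightarrow\cdots\}.
\]
The first differential embeds $K^{-l}$ as a subbundle. Dividing by it, we represent $L$ by a complex of bundles in degrees $[-l+1,0]$. Moreover $H^j(M,A\ot L)=0$ for $j>0$, because this holds for $P[l-1]$ and $K$. So $L\in\cD_{l-1}$.

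The terms of $L'$ lie in degrees greater than $-l$, so $\Hom(L',P[l])=0$ by Serre vanishing. Hence $v$ factors through $u$. Finally,
\[
\Hom(P[l],K')=\Hom(P,\cH^{-l}(K'))\subset\Hom(P,K'^{\,-l}).
\]
The last group is zero for $m\gg0$. Indeed, $K'^{\,-l}$ embeds in a sum of copies of some $\cO(c)$, and $H^0(M,\cO(c-m))=0$ for $m>c$ since $d>0$.
\end{proof}

\begin{proposition}\label{ext}
Let $G\colon D^b(M)\to D^b(X)$ be any exact functor. Every isomorphism $\theta\colon F|_{\cV}\to G|_{\cV}$ extends to an isomorphism of exact functors $F\to G$.
\end{proposition}

\begin{proof}
If $d=0$, then $\cV$ contains all sheaves and $K\cong\bigoplus_j\cH^j(K)[-j]$ naturally in $K$, so we put $\theta_K=\bigoplus_j\theta_{\cH^j(K)}[-j]$. Let $d>0$. We assume that $\theta$ is a natural isomorphism on $\cD_{l-1}$ and extend it to $\cD_l$.

\step Let $K\in\cD_l$ and $v\colon L'\to K$ with $L'\in\cD_{l-1}$. Say that a morphism $t\colon F(K)\to G(K)$ \emph{fits} $v$ if
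\[
t\circ F(v)=G(v)\circ\theta_{L'} .
\]
In that case $t$ also fits $vv'$ for every morphism $v'\colon L''\to L'$ of $\cD_{l-1}$.

The first arrow of any triangle \eqref{tri} lies in $\cD_{l-1}$. So $\theta_{P[l-1]}$ and $\theta_L$ extend to an isomorphism between the images of the triangle under $F$ and $G$. Its third component is an isomorphism $F(K)\to G(K)$ that fits $u$. In particular, $G(K')\cong F(K')$ for every $K'\in\cD_l$. If $\Hom(P[l],K')=0$, full faithfulness now gives $\Hom(F(P)[l],G(K'))=0$, and therefore
\begin{equation}\label{inj}
\text{a morphism $F(K)\to G(K')$ is determined by its composite with $F(u)$.}
\end{equation}

\step For each $K\in\cD_l$ fix a triangle \eqref{tri} with $\Hom(P[l],K)=0$, and call its middle arrow $u_0\colon L_0\to K$. By \eqref{inj}, the isomorphism just obtained is the only morphism that fits $u_0$. Denote it by $\theta_K$.

We claim that \emph{$\theta_K$ fits every $v\colon L'\to K$ with $L'\in\cD_{l-1}$.} By Lemma \ref{approx}, the morphism $(u_0,v)\colon L_0\oplus L'\to K$ factors through the arrow $u$ of another triangle \eqref{tri}. Choose $t$ that fits $u$. Then $t$ fits $u_0$, so $t=\theta_K$; and $t$ fits $v$. This proves the claim. Taking $v=\mathrm{id}$ shows that $\theta$ has not changed on $\cD_{l-1}$.

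\step Let $f\colon K\to K'$ be a morphism of $\cD_l$. Choose a triangle \eqref{tri} with $\Hom(P[l],K')=0$. Since $\theta_{K'}$ fits $fu$ and $\theta_K$ fits $u$, we have
\[
\theta_{K'}\,F(f)\,F(u)=G(fu)\,\theta_L=G(f)\,\theta_K\,F(u).
\]
By \eqref{inj}, $\theta_{K'}F(f)=G(f)\theta_K$. This completes the induction, and $\theta$ is now a natural isomorphism on $\cD$. It is the only natural extension of $\theta|_{\cV}$ to $\cD$, since at each stage a natural extension has to fit $u_0$.

\step It remains to treat shifts. For $V\in\cV$, the triangle fixed for $V[1]\in\cD_1$ has the form
\[
P\longrightarrow L_0\longrightarrow V[1]\xrightarrow{\ \iota[1]\ }P[1],
\]
where $L_0\in\cV$ and $\iota\colon V\to P$ is a morphism of $\cV$. As $\theta_{V[1]}$ belongs to a morphism of triangles,
\[
G(\iota)[1]\circ\theta_{V[1]}=\theta_P[1]\circ F(\iota)[1]=G(\iota)[1]\circ\theta_V[1].
\]
So $\theta_{V[1]}-\theta_V[1]$ factors through $G(L_0)\cong F(L_0)$. It is zero because $\Hom(V[1],L_0)=0$.

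Thus $K\mapsto\theta_{K[1]}[-1]$ is also a natural extension of $\theta|_{\cV}$ to $\cD$. By uniqueness, $\theta_{K[1]}=\theta_K[1]$ for all $K\in\cD$. For arbitrary $K\in D^b(M)$ put $\theta_K=\theta_{K[s]}[-s]$ with $s\gg0$. This does not depend on $s$, is natural in $K$, and commutes with shifts.
\end{proof}

\para\textbf{Proof of Theorem \ref{main}.} 1) \textsc{Existence.} Take the object $E$ of \ref{cons}, and apply Proposition \ref{ext} to $G=\Phi_E$ and the isomorphism of Lemma \ref{onV}.

\smallskip
2) \textsc{Uniqueness.} Let $\eta\colon F\to\Phi_{E'}$ be an isomorphism. For bundles $U$, $B$ on $M$ and $s\in\mathbb Z$, fact \ref{facts}(a), $\eta$ and full faithfulness give
\begin{align*}
\Hom(U\bt F(B)[s],E')&\cong\Hom(F(B)[s],F(U^\vee))\\
&\cong\Hom(B[s],U^\vee)\cong\Hom(U\bt B[s],\cO_\Delta),
\end{align*}
naturally in $U$ and $B$. These groups vanish for $s>0$, so $E'$ is nonnegative in the sense of Lemma \ref{conv}. Let $h\colon T_0\to E'$ correspond to $\varepsilon$. By naturality $h\partial_1$ corresponds to $\varepsilon\delta_1=0$. Hence $h=\psi g$ for some $\psi\colon Y\to E'$.

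Explicitly, $h\colon\pi^*F(\cO)\to E'$ is adjoint to $\eta_{\cO}\colon F(\cO)\to\pi_*E'$. Let $V\in\cV$, and let $\sigma\colon\cO\to V$ be a section. The composite of $\Phi_h(V)$ with $\sigma\ot\mathrm{id}\colon F(\cO)\to H^0(V)\ot F(\cO)$ is then $\Phi_{E'}(\sigma)\,\eta_{\cO}=\eta_V\,F(\sigma)$. This means that $\Phi_h(V)=\eta_V\,F(e_V)$. The uniqueness in Lemma \ref{rho} now gives
\[
\Phi_\psi(V)=\eta_V\circ\rho_V .
\]
So $\Phi_\psi(\cO(m))$ has target in $D^{\ge-a}$ and fibre in $D^{<-a}$ for all $m\gg0$. By \ref{facts}(c), applied to $E'$ and to the fibre of $\psi$, the same is true of $\psi$. Therefore $E'\cong\tau_{\ge-a}Y=E$. \qed

\medskip
If $M$ is allowed to be disconnected, the theorem follows by applying it to each component of $M$; connectedness of $X$ was never used. We record the special case on which Orlov's criterion for K3 surfaces \cite[\S3]{Or} rests.

\begin{corollary}
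Every exact equivalence $D^b(M)\to D^b(X)$ is isomorphic to $\Phi_E$ for an object $E\in D^b(M\times X)$, which it determines up to isomorphism.
\end{corollary}

\end{document}
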